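# Canonical Utility Scales and an Ordinal Value for Cooperative Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shapley (1969) showed that no efficient and symmetric solution for two players is invariant under increasing transformations of utility. For three or more players, such ordinal solutions are known for pure bargaining problems. We solve the existence problem for games in which intermediate coalitions also have power. We construct a single-valued rule for games without transferable utility that is ordinal, efficient, individually rational, anonymous and continuous, gives null players nothing, and equals the Shapley value when utility is transferable. The rule can be chosen to be monotone in the opportunities of intermediate coalitions, or to be unaffected by the removal of null players. No rule does both. The construction rests on a normal form: with three or more players, the Pareto frontier itself determines interpersonally comparable utility scales.

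**JEL:** C71, C78, D63

## 1 Introduction

A fair division of surplus seems to require a unit of account. The Shapley value averages marginal contributions, which presumes that utility can be added. Its classical extensions to games without transferable utility (NTU games) still depend on a cardinal representation of each player's preferences.

Often no such representation is given. Traders in an exchange economy rank bundles, and any increasing transformation of a utility function describes the same trader. The core and the competitive allocations are unchanged by these transformations. The classical value allocations are not.

This paper asks whether a value can be *ordinal*, that is, independent of the representation. The problem goes back to Shapley (1969), who showed that the answer is no for two players. Shapley later found an ordinal solution for three-player pure bargaining problems (Shubik, 1982), and Safra and Samet (2004) extended it to more players. In those problems only the grand coalition can act. One could apply their solutions to a general game by ignoring all other coalitions, but the result would reward null players and would disagree with the Shapley value. To our knowledge, no ordinal value for general NTU games has been constructed.

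Our first result supplies the unit of account. With at least three players, the Pareto frontier determines a utility scale for each player. The scales do not depend on the representation, treat the players anonymously and vary continuously with the frontier. They recover money when utility is transferable (Proposition 1). No convexity, smoothness or separability is needed. It follows that every game has a unique normal form, and that ordinal rules correspond one-to-one to arbitrary rules on normal forms.

Our second result is that ordinal values exist. We construct one that is monotone in what intermediate coalitions can achieve (Proposition 2), and another that is unaffected by the removal of null players (Proposition 3). The Shapley value has both properties, but no ordinal extension of it does (Proposition 4). Either value can be made to agree with the Shapley–Shubik solution on three-player bargaining problems.

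Section 2 states the model. Section 3 constructs the scales and the values, and Section 4 applies them to exchange economies. Section 5 concludes.

**Related literature.** The closest results are the ordinal bargaining solutions of Safra and Samet (2004) and Samet and Safra (2005). Kıbrıs (2012) axiomatizes the three-player solution, and Kıbrıs (2004) studies ordinal invariance when each coalition is endowed with a bargaining rule. Calvo and Peters (2005) mix ordinal and cardinal bargainers. Sprumont (2000) gives representatives for ordinally equivalent Pareto surfaces with three agents. Our normal form covers any larger number as well.

Pérez-Castrillo and Wettstein (2006) define an ordinal Shapley value for economies, measuring concessions in units of a reference bundle. Our value uses only the sets of attainable utilities. The NTU values of Harsanyi (1963), Shapley (1969) and Maschler and Owen (1992) use those sets too, but are invariant only under affine transformations.

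We borrow two techniques. The first is the comparison of utility intervals through compensating changes in other coordinates, from conjoint measurement (Debreu, 1960; Krantz et al., 1971). That theory imposes cancellation conditions to obtain an additive representation, and we impose none. We repeat the comparison from a moving status quo, a device also used in the Shapley–Shubik solution and by O'Neill et al. (2004). The second technique is the egalitarian solution of Myerson (1980) and Kalai and Samet (1985), in the potential form of Hart and Mas-Colell (1989). It takes comparable scales as given.

## 2 Model

Let $N$ be a finite set of $n\ge2$ players. We write $S+i$ for $S\cup\{i\}$ and $S-i$ for $S\setminus\{i\}$. We write $y\gg x$ when every coordinate of $y$ exceeds that of $x$. Each player's stand-alone utility is normalized to zero, and only individually rational outcomes are recorded.

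**Feasible sets.** A *feasible set* for $S$ is a nonempty compact set $A\subseteq\mathbb R^S_+$ that is comprehensive: if $x\in A$ and $0\le y\le x$, then $y\in A$. For $\emptyset\neq T\subseteq S$, its *face*
$$A^T=\{x\in\mathbb R^T_+:(x,0)\in A\}$$
is also its projection on $\mathbb R^T$.

A point $x\in A$ is *efficient* if no other $y\in A$ has $y\ge x$. It is *weakly efficient* if no $y\in A$ has $y\gg x$. The set is *non-level* if the two notions coincide.

A *problem* is a non-level feasible set $B\neq\{0\}$. A problem contains a strictly positive point, so $m_i(B)=\max_{x\in B}x_i$ is positive. An example is the unit simplex $\Delta=\{x\ge0:\sum_i x_i\le1\}$. Convergence of sets refers to the Hausdorff distance $d$.

**Games.** A *game* $V$ assigns a feasible set $V(S)$ to each nonempty $S\subseteq N$, such that

1. $V(\{i\})=\{0\}$ for each $i$;
2. $V(S)\subseteq V(T)^S$ whenever $S\subseteq T$;
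3. $V(N)$ is a problem.

It is a *pure bargaining game* if $V(S)=\{0\}$ for all $S\ne N$. It is a *TU game* if $V(S)=\{x\ge0:\sum_{i\in S}x_i\le v(S)\}$ for some numbers $v(S)$. Games on $N$ converge if all their feasible sets converge.

Player $i$ is *null* if $V(S+i)^S=V(S)$ for every nonempty $S\not\ni i$. In that case $V(N-i)=V(N)^{N-i}$, and the restriction of $V$ to $N-i$ is again a game (see Lemma 1).

**Ordinal transformations.** A *transformation* of a problem $B$ is a profile $g=(g_i)$ of continuous, strictly increasing functions $g_i:[0,m_i(B)]\to\mathbb R_+$ with $g_i(0)=0$. It acts on payoff vectors coordinate by coordinate. When $B=V(N)$, applying $g$ to every $V(S)$ gives a game $gV$, which describes the same situation in different utilities.

**Values.** A *rule* selects a point $\varphi(V)\in V(N)$ for each game in its domain. Every rule is thus individually rational.

**Definition 1 (Ordinal Value).** A rule $\varphi$ is an *ordinal value* if it satisfies the following.

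- *Ordinality:* $\varphi(gV)=g(\varphi(V))$ for every transformation $g$.
- *Efficiency:* $\varphi(V)$ is efficient in $V(N)$.
- *Anonymity:* $\varphi$ commutes with relabeling the players.
- *Null player:* $\varphi_i(V)=0$ if $i$ is null.
- *Continuity:* $V^k\to V$ implies $\varphi(V^k)\to\varphi(V)$.
- *Shapley extension:* on TU games, $\varphi$ is the Shapley value.

We also consider two further properties of the Shapley value. The first adapts the monotonicity axiom of Kalai and Samet (1985), and the second is due to Derks and Haller (1999).

- *Coalitional monotonicity:* if $V'$ is obtained from $V$ by enlarging $V(T)$ for one coalition $T\ne N$, then $\varphi_i(V')\ge\varphi_i(V)$ for all $i\in T$.
- *Null player out:* if removing a null player leaves a game in the domain, then the other players' payoffs are unchanged.

**Discussion of the domain.** Condition 2 says that a coalition can leave some of its members to stand alone. It is implied by superadditivity. Non-levelness is required of the grand coalition only, and Section 3.4 explains why it cannot simply be dropped.

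## 3 Ordinal Values

We first construct the scales and then use them to define two values. We end with the properties that an ordinal value cannot have. All proofs are in the Appendix.

### 3.1 Canonical scales

A *scale* is an increasing homeomorphism $u:[0,m]\to[0,1]$. For scales $u^k$ on $[0,m^k]$, we write $u^k\to u$ if $m^k\to m$ and $u^k(t^k)\to u(t)$ whenever $t^k\in[0,m^k]$ and $t^k\to t$.

**Proposition 1.** *To every problem $B$ with at least three players one can assign scales $u^B_i:[0,m_i(B)]\to[0,1]$ such that*

1. *$u_i^{gB}\circ g_i=u_i^B$ for every transformation $g$;*
2. *the assignment commutes with relabeling the players;*
3. *$B^k\to B$ implies $u_i^{B^k}\to u_i^B$;*
4. *$u_i^\Delta$ is the identity.*

To see the idea, take three players and two utility levels $a<b$ of player 1. Let the status quo be the efficient point $(b,y,0)$. If player 1 concedes from $b$ to $c$, the concession can raise player 2 from $y$ to some $y'$. Alternatively, it can raise player 3 from $0$ to some $z$. We call $c$ the *midpoint* of $a$ and $b$ if granting both gains at once takes player 1 down to exactly $a$. That is,
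$$(b,y,0),\quad(c,y',0),\quad(c,y,z),\quad(a,y',z)\quad\text{are all efficient.}\tag{1}$$
This condition is ordinal, and on the simplex it gives $c=(a+b)/2$. It has no two-player analogue, because the concession must be made to two different people.

Repeated halving defines a scale. On a general frontier, midpoints of overlapping intervals need not fit any single scale. This causes no difficulty, because we only halve the intervals of one nested sequence of partitions.

Call a game *normal* if the scales of $V(N)$ are all the identity.

**Corollary 1.** *Let $n\ge3$. Every game $V$ has exactly one normal transform, $V^\circ=u^{V(N)}V$, and it depends continuously on $V$. Every rule on normal games has a unique ordinal extension to all games. The extension is efficient, anonymous or continuous if and only if the original rule is.*

Corollary 1 describes all ordinal rules, and in particular all ordinal bargaining solutions.

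### 3.2 A value with coalitional monotonicity

For a game $W$, define a potential by $P(\emptyset)=0$ and
$$P(S)=\max_{x\in W(S)}\ \min_{i\in S}\ \big(x_i+P(S-i)\big).\tag{2}$$
The *egalitarian solution* is $E_i(W)=P(N)-P(N-i)$. It makes the loss of $i$ from the departure of $j$ equal to the loss of $j$ from the departure of $i$. We measure these losses in the canonical scales.

**Proposition 2.** *On the class of all games with at least three players, the rule*
$$\varphi(V)=u^{-1}\big(E(uV)\big),\qquad u=u^{V(N)},\tag{3}$$
*is an ordinal value and is coalitionally monotone.*

*Moreover, suppose all feasible sets of $V$ are non-level, and $V(T)$, with $T\neq N$, is enlarged so that each old point is exceeded in every coordinate by a new one. Then every member of $T$ gains strictly.*

For example, let $V(N)=\{x\ge0:x_1^2+x_2^2+x_3^2\le1\}$. Let $V(\{1,2\})$ be the unit simplex, and let the other coalitions achieve nothing. By properties 1 and 4, each scale is $t^2$. Then $P(\{1,2\})=1/4$ and $P(N)=5/12$, so
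$$\varphi(V)=\big(\sqrt{5/12},\ \sqrt{5/12},\ \sqrt{1/6}\big).$$

### 3.3 A value with the null player out property

Under (3) a null player receives nothing, but her presence may affect the scales of the others. We now remove this influence.

Delete null players one at a time until none is left, and call the remaining players *essential*. A player who is null in a game is null in every restriction that contains her. So if the restriction to $T$ has no null player, no member of $T$ is ever deleted. The set $N^*$ of essential players is therefore the largest such $T$, whatever the order of deletion. We assume $|N^*|\ge3$, which excludes only the games that reduce to a two-player problem.

For $|T|\ge3$, let $u^T$ denote the scales of the face $V(N)^T$, and set
$$w_T=\prod_{i\in T}\ \sum_{\emptyset\ne S\subseteq T-i} d\Big(u^T\big(V(S)\big),\ u^T\big(V(S+i)^S\big)\Big).\tag{4}$$
Thus $w_T>0$ exactly when the restriction to $T$ has no null player. Define
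$$\bar u_i=\frac{\sum_{T\ni i}w_T\,u^T_i}{\sum_{T\ni i}w_T}\quad\text{for }i\in N^*,\qquad \bar u_i=u_i^N\quad\text{for }i\notin N^*.$$
The sums run over coalitions with $|T|\ge3$. The denominator is positive because $w_{N^*}>0$.

**Proposition 3.** *On the class of games with at least three essential players, the rule $\bar\varphi(V)=\bar u^{-1}\big(E(\bar uV)\big)$ is an ordinal value and has the null player out property.*

Both values can be matched to a given treatment of pure bargaining.

**Corollary 2.** *Let $\sigma$ be an ordinal, efficient, anonymous and continuous solution for problems with a given number $r\ge3$ of players, with $\sigma(B)\gg0$ for all $B$. The scales can be chosen so that $\varphi$ and $\bar\varphi$ both equal $\sigma$ on $r$-player pure bargaining games. For $r=3$, this applies to the Shapley–Shubik solution.*

### 3.4 Limitations of ordinal values

Shapley's argument shows why three players are needed. The transformation
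$$g_1(t)=t^2,\qquad g_2(t)=1-(1-t)^2\tag{5}$$
maps the two-player simplex onto itself and moves the point $(1/2,1/2)$. So no two-player rule is ordinal, efficient and anonymous. The same argument applies to that simplex with further players held at zero, which is why we ask $V(N)$ to be non-level.

The other restrictions in Propositions 2 and 3 are also necessary.

**Proposition 4.** *Consider ordinal rules that equal the Shapley value on TU games.*

1. *On games with at least three essential players, no such rule satisfies both coalitional monotonicity and null player out.*
2. *On all games with at least three players, no such rule satisfies null player out.*
3. *For any $n\ge3$, no such rule satisfies monotonicity with respect to $T=N$, even on pure bargaining games.*

The conflict in part 1 arises when two major players can each be measured against either of two minor players. One comparison favors the first major player, and the other favors the second. Monotonicity would entitle each to her better outcome, and the two claims are jointly infeasible.

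## 4 An Application to Exchange Economies

Consider $n\ge3$ traders with endowments $\omega_i\in\mathbb R^L_+$ and continuous, strictly monotone preferences on $\mathbb R^L_+$. Preferences need not be convex. Suppose the endowment is not Pareto optimal.

Choose continuous utility functions with $U_i(\omega_i)=0$. Let $V(S)$ consist of the $x\in\mathbb R^S_+$ for which some reallocation $(z_i)_{i\in S}$ of the endowment of $S$ has $U_i(z_i)\ge x_i$ for all $i\in S$. Call a feasible allocation $z$ an *ordinal value allocation* if $U_i(z_i)=\varphi_i(V)$ for all $i$.

**Corollary 3.** *Ordinal value allocations exist, and the set of them does not depend on the chosen utility functions. They are Pareto optimal and individually rational, and every trader is indifferent among them. A trader with no endowment receives the zero bundle. If some choice of utilities makes $V$ a TU game, they yield its Shapley value.*

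The rule thus selects one welfare level for each trader from preferences and endowments alone.

## 5 Discussion

With three or more players, ordinal information suffices to define a value. What one player's concession is worth to two others provides a unit of measurement. Ordinality does have a cost: one must choose between coalitional monotonicity and independence from null players.

These are existence and impossibility results, and we do not claim uniqueness. By Corollary 2, every continuous, anonymous, efficient and strictly individually rational ordinal bargaining solution extends to an ordinal value. Whether some further natural axiom singles out one value remains open.

## Appendix: Proofs

### Preliminary lemmas

**Lemma 1.** *Let $B$ be a problem.*

*(a) For $x\in B$ and any player $i$, exactly one $t\ge0$ makes $(t,x_{-i})$ efficient.*

*(b) Every face $B^T$ is a problem.*

*(c) If problems $B^k$ converge to $B$, and efficient points $x^k\in B^k$ converge to $x$, then $x$ is efficient in $B$.*

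*Proof.* (a) Take the largest $t$ with $(t,x_{-i})\in B$. By comprehensiveness this point is weakly efficient, hence efficient. Distinct efficient points are incomparable, so $t$ is unique.

(b) If $x$ is weakly efficient in $B^T$, then $(x,0)$ is weakly efficient in $B$. It is therefore efficient in $B$, and so $x$ is efficient in $B^T$. Also $B^T\ne\{0\}$, since $B$ has a strictly positive point.

(c) We have $x\in B$. If some $y\in B$ had $y\gg x$, then points $y^k\in B^k$ converging to $y$ would eventually satisfy $y^k\gg x^k$. So $x$ is weakly efficient, hence efficient. ∎

**Lemma 2.** *Let $B$ be a problem for players $1,2,3$, and let $0\le a<b\le m_1(B)$. Exactly one $c\in[a,b]$ satisfies (1) for some $y,y',z\ge0$, and $a<c<b$. Write $c=M_B(a,b)$, and set $M_B(a,a)=a$. Then $M_B(a,b)$ is jointly continuous in $(B,a,b)$.*

*Proof.* For $t\in[a,b]$, Lemma 1(a) gives unique numbers $y(t)$ and $z(t)$ such that $(t,y(t),0)$ and $(t,y(b),z(t))$ are efficient. Both functions are continuous, by Lemma 1(c), compactness and uniqueness. Both are strictly decreasing, since distinct efficient points are incomparable. Also $z(b)=0$.

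Condition (1) says precisely that $q(c)$ is efficient, where
$$q(t)=(a,y(t),z(t)).$$
The point $q(b)=(a,y(b),0)$ lies in $B$ and is not efficient. The point $q(a)$ is not in $B$, because $z(a)>0$ and $(a,y(a),0)$ is efficient.

Let $c$ be the least $t\in[a,b]$ with $q(t)\in B$, so that $c>a$. If some point of $B$ exceeded $q(c)$ in every coordinate, then $q(t)$ would lie in $B$ for slightly smaller $t$. Hence $q(c)$ is efficient, and so $c<b$. Any two points on the path $q$ are comparable, which gives uniqueness.

Now let $(B^k,a^k,b^k)\to(B,a,b)$, and let $c^k=M_{B^k}(a^k,b^k)$. If $a=b$, then $c^k\to a$. If $a<b$, take any subsequence along which $c^k$ and the associated $y,y',z$ converge. By Lemma 1(c), the limits satisfy (1) in $B$. Uniqueness gives $c^k\to M_B(a,b)$. ∎

**Lemma 3.** *Suppose scales satisfy $u_i^k\to u_i$ for each $i$. Then $(u_i^k)^{-1}(s^k)\to u_i^{-1}(s)$ whenever $s^k\to s$ in $[0,1]$. If feasible sets $A^k$ in the domain of $u^k$ converge to $A$, then $u^k(A^k)\to u(A)$.*

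*Proof.* Every limit point $t$ of the bounded sequence $(u_i^k)^{-1}(s^k)$ satisfies $u_i(t)=s$. This proves the first claim.

Each $x\in A$ is a limit of points $x^k\in A^k$, and then $u^k(x^k)\to u(x)$. Conversely, every limit point of a sequence $u^k(x^k)$ with $x^k\in A^k$ equals $u(x)$ for some $x\in A$. In a compact cube, these two facts give Hausdorff convergence. ∎

The next lemma collects standard properties of the egalitarian solution, with proofs for our domain. For part (e) we use Theorem A of Hart and Mas-Colell (1989): if $P(\emptyset)=0$ and $\sum_{i\in S}(P(S)-P(S-i))=v(S)$ for all $S$, then $(P(N)-P(N-i))_{i\in N}$ is the Shapley value of $v$.

**Lemma 4.** *For a game $W$, let $e(S)=(P(S)-P(S-i))_{i\in S}$.*

*(a) $e(S)$ is a weakly efficient point of $W(S)$. In particular, $E(W)$ is efficient in $W(N)$.*

*(b) $E$ is anonymous and continuous.*

*(c) $E$ is coalitionally monotone, and strictly so under the hypotheses of the last part of Proposition 2.*

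*(d) A null player receives zero, and removing her leaves the other payoffs unchanged.*

*(e) On TU games, $E$ is the Shapley value.*

*Proof.* (a) We use induction on $|S|$. For singletons, $P(S)=0$ and $e(S)=0$. Let $|S|\ge2$ and $j\in S$. The point $x=(e(S-j),0)$ lies in $W(S)$. It satisfies $x_j+P(S-j)=P(S-j)$, and for $i\ne j$,
$$x_i+P(S-i)=P(S-j)+e_j(S-i)\ge P(S-j).$$
Hence $P(S)\ge P(S-j)$ for all $j$, that is, $e(S)\ge0$. Any maximizer in (2) is at least $e(S)$, so $e(S)\in W(S)$. A point $y\gg e(S)$ in $W(S)$ would contradict (2).

(b) This follows from (2) by induction on $|S|$.

(c) Enlarge $W(T)$, and mark the new quantities with primes. By (2), $P'(S)\ge P(S)$ for all $S$, with equality unless $S\supseteq T$. For $i\in T$, the payoff $P(N)-P(N-i)$ therefore does not fall.

Under the strict hypotheses, $P'(T)>P(T)$. Let $S\supsetneq T$ and $j\in S\setminus T$, and assume inductively that $P'(S-j)>P(S-j)$. If $P'(S)=P(S)$, then $e'(S)\le e(S)$ with strict inequality in coordinate $j$. This is impossible, since both points are efficient in the non-level set $W(S)$. So $P'(N)>P(N)$, and each member of $T$ gains strictly.

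(d) Let $j$ be null. We show by induction that $P(S+j)=P(S)$ for all $S\not\ni j$. This holds for $S=\emptyset$. For nonempty $S$ and $x\in W(S+j)$, we have $x_S\in W(S)$, so
$$\min_{i\in S+j}\big(x_i+P(S+j-i)\big)\le\min_{i\in S}\big(x_i+P(S-i)\big)\le P(S).$$
Thus $P(S+j)\le P(S)$, and (a) gives equality. Both claims follow.

(e) By (a), the coordinates of $e(S)$ sum to $v(S)$. Apply the cited theorem. ∎

### Proposition 1

Fix distinct players $i,j,l$. Consider the face $B^{\{i,j,l\}}$, with these players in the roles $1,2,3$. Let $M$ be its midpoint function, and let $m=m_i(B)$.

Define $f$ on the dyadic rationals in $[0,1]$ by $f(0)=0$, $f(1)=m$ and
$$f\Big(\frac{2r+1}{2^{h+1}}\Big)=M\Big(f\Big(\frac r{2^h}\Big),\,f\Big(\frac{r+1}{2^h}\Big)\Big),\qquad h\ge0,\quad 0\le r<2^h.$$
By Lemma 2, $f$ is strictly increasing. The points $f(r/2^h)$ divide $[0,m]$ into the intervals of *generation* $h$.

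The maximal length of these intervals tends to zero. To see this, fix $\varepsilon\in(0,m]$ and let
$$\eta=\min_{\substack{0\le a,\ b\le m\\ b-a\ge\varepsilon}}\ \min\{M(a,b)-a,\ b-M(a,b)\}.$$
By Lemma 2 and compactness, $\eta>0$. If an interval of generation $h$ has length at least $\varepsilon$, so do all its ancestors. Each of the $h$ subdivisions leading to it then removed length at least $\eta$. Hence $h\le m/\eta$.

So $f$ has dense image and extends to an increasing homeomorphism $[0,1]\to[0,m]$. Let $u^B_{i;jl}$ be its inverse, and set
$$u_i^B=\frac1{(n-1)(n-2)}\sum_{(j,l)}u^B_{i;jl},$$
where the sum runs over ordered pairs of distinct players other than $i$. An average of scales on the same interval is a scale. We check the four properties.

1. A transformation preserves faces and efficiency, and hence condition (1). By induction on the generation, the function $f$ for $gB$ is $g_i\circ f$. Thus $u^{gB}_{i;jl}\circ g_i=u^B_{i;jl}$, and the same holds for the average.

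2. All ordered pairs enter the average with equal weight.

3. Let $B^k\to B$. Faces are projections, so they converge, and $m_i(B^k)\to m$. By Lemma 2 and induction, $f^k(s)\to f(s)$ for each dyadic $s$. Let $t^k\to t$. If $s<f^{-1}(t)$ is dyadic, then eventually $f^k(s)<t^k$, and so $s<(f^k)^{-1}(t^k)$. The symmetric statement holds for dyadic $s>f^{-1}(t)$. Hence $u^{B^k}_{i;jl}\to u^B_{i;jl}$, and the averages converge.

4. On $\Delta$, condition (1) gives $y=1-b$, $y'=1-c$, $z=b-c$ and $a+y'+z=1$. So $c=(a+b)/2$, and $f$ is the identity. ∎

### Corollary 1

Let $B=V(N)$ and $u=u^B$. Property 1 with $g=u$ gives $u^{uB}\circ u=u$, so $uV$ is normal. If $gV$ is normal, property 1 gives $g=u$. Continuity of $V\mapsto V^\circ$ follows from property 3 and Lemma 3.

Let $\psi$ be a rule on normal games. Since $V=u^{-1}V^\circ$, an ordinal extension must assign $u^{-1}(\psi(V^\circ))$ to $V$. This formula is ordinal, because $(gV)^\circ=V^\circ$ and $(u^{gB})^{-1}=g\circ u^{-1}$.

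The extension inherits efficiency because scales are increasing. It inherits anonymity by property 2, and continuity by property 3 and Lemma 3. The converse implications follow by restriction. ∎

### Proposition 2

The rule (3) is the ordinal extension of the restriction of $E$ to normal games. By Corollary 1 and Lemma 4(a) and (b), it is ordinal, efficient, anonymous and continuous. Transformations preserve null players, so Lemma 4(d) gives the null player property.

In a TU game, $V(N)=v(N)\Delta$. Properties 1 and 4 give $u_i(t)=t/v(N)$ for all $i$. By Lemma 4(e) and the homogeneity of the Shapley value, $\varphi(V)$ is the Shapley value of $v$.

Enlarging $V(T)$ for $T\ne N$ does not change the scales. Both monotonicity claims therefore follow from Lemma 4(c). ∎

### Proposition 3

We begin with an observation. Let $\tilde u$ be any profile of scales on the intervals $[0,m_i(V(N))]$. Applying Lemma 4(d) repeatedly gives:

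$(*)$ The vector $\tilde u^{-1}(E(\tilde uV))$ vanishes outside $N^*$. On $N^*$, it depends only on the restriction of $V$ to $N^*$ and on $(\tilde u_i)_{i\in N^*}$.

*Ordinality and anonymity.* By property 1, transforming the game does not change the sets that appear in (4), and so does not change the weights. Hence $\bar u$ also has property 1, and $\bar\varphi$ is ordinal. The construction commutes with relabeling.

*Efficiency and null player.* These follow from Lemma 4(a) and (d).

*Shapley extension.* In a TU game, every face of $V(N)$ is $v(N)$ times a unit simplex. So every $u_i^T(t)$, and hence every $\bar u_i(t)$, equals $t/v(N)$. Apply Lemma 4(e).

*Null player out.* Let $j$ be null. Then $w_T=0$ for all $T\ni j$. For $T\not\ni j$ we have $V(N-j)^T=V(N)^T$, so removing $j$ changes neither $u^T$ nor $w_T$. It also leaves $N^*$ unchanged. Thus $\bar u_i$ is unchanged for $i\in N^*$, and $(*)$ gives the claim.

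*Continuity.* Let $V^k\to V$ within the class. By property 3 and Lemma 3, the scales $u^{T,k}$ converge to $u^T$ and the weights $w_T^k$ converge to $w_T$.

Each $\bar u_i^k$ is a convex combination of the scales $u_i^{T,k}$ with $T\ni i$. Every subsequence has a further subsequence along which all the coefficients converge. Along it, $\bar u_i^k\to\tilde u_i$ for some scale $\tilde u_i$.

Let $N^*$ be the set of essential players of $V$. Since $w^k_{N^*}\to w_{N^*}>0$, each $i\in N^*$ is eventually essential in $V^k$, and her denominator has a positive limit. So $\tilde u_i=\bar u_i$ for $i\in N^*$. By Lemma 3, Lemma 4(b) and $(*)$,
$$\bar\varphi(V^k)\to\tilde u^{-1}\big(E(\tilde uV)\big)=\bar\varphi(V)$$
along this subsequence. Hence the whole sequence converges to $\bar\varphi(V)$. ∎

### Corollary 2

Let $B$ have $r$ players. The point that gives $m_i(B)$ to $i$ and zero to the others is efficient. Since $\sigma(B)\gg0$, it follows that $0<\sigma_i(B)<m_i(B)$. So $s_i=u_i^B(\sigma_i(B))$ lies in $(0,1)$.

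Let $h_i$ be the piecewise linear function through $(0,0)$, $(s_i,1/r)$ and $(1,1)$. Replace $u_i^B$ by $h_i\circ u_i^B$. The numbers $s_i$ are invariant under transformations, anonymous and continuous in $B$. They equal $1/r$ on the simplex. The new scales therefore satisfy properties 1–4, which are all that the preceding proofs use.

In a pure bargaining game, $w_T=0$ for $T\ne N$, so $\bar\varphi=\varphi$. Also $P(S)=0$ for $S\ne N$, so $E(uV)$ is the unique efficient point of $u(B)$ with equal coordinates. In the new scales this point is $u(\sigma(B))$.

The Shapley–Shubik solution is defined by setting $p^0=0$ and letting $p^{h+1}$ be the unique point for which $(p^h_i,p^{h+1}_{-i})$ is efficient for $i=1,2,3$. The even terms increase strictly, and the odd terms decrease, to a common limit. This limit is efficient, anonymous and ordinal (Shubik, 1982; Safra and Samet, 2004). By Lemma 1(c), uniqueness and induction, each $p^h$ is continuous in $B$. Each coordinate of the limit is thus both lower and upper semicontinuous, so the solution is continuous. ∎

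### Proposition 4

*Part 1.* Let $\psi$ be a rule with all the stated properties. Take $N=\{1,2,3,4\}$ and
$$B=\Big\{x\ge0:\ x_2+x_3+\sqrt{x_1^2+x_4}\le1\Big\}.$$
The defining function is continuous and strictly increasing in each coordinate, so $B$ is a problem. The face $B^{\{1,2,3\}}$ is the unit simplex. With $g_1,g_2$ as in (5),
$$B^{\{1,2,4\}}=\{x\in[0,1]^3:\ g_1(x_1)+g_2(x_2)+x_4\le1\}.$$

For $\alpha,\beta\in\{0,1/4\}$, define
$$V_{\alpha,\beta}(S)=\begin{cases}
B^S&\text{if }S\supseteq\{1,2\},\\
\{x\in[0,1]^S:\sum_{i\in S}x_i\le\alpha\}&\text{if }S=\{1,3\}\text{ or }\{1,3,4\},\\
\{x\in[0,1]^S:g_2(x_2)+\sum_{i\in S-2}x_i\le\beta\}&\text{if }S=\{2,4\}\text{ or }\{2,3,4\},\\
\{0\}&\text{otherwise.}
\end{cases}$$
Since $t\le g_2(t)$ on $[0,1]$, points in the second and third cases have coordinate sum at most $1/4$. On them, the function defining $B$ is at most $1/4+\sqrt{1/4}<1$. Hence each $V_{\alpha,\beta}$ is a game.

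In $V_{1/4,0}$, player 4 is null. Removing her leaves the TU game with $v(12)=v(123)=1$, $v(13)=1/4$ and $v(23)=0$. This game has no null player, and its Shapley value gives player 2 the amount $\frac16+\frac13\cdot\frac34=\frac5{12}$. Thus
$$\psi_2(V_{1/4,0})=5/12.$$

In $V_{0,1/4}$, player 3 is null. Removing her and applying $(g_1,g_2,\mathrm{id})$ gives the TU game with $v(12)=v(124)=1$, $v(24)=1/4$ and $v(14)=0$. By the same computation and ordinality,
$$\psi_1(V_{0,1/4})=\sqrt{5/12}.$$

The game $V_{1/4,1/4}$ is reached from $V_{1/4,0}$ by enlarging the feasible set of $\{2,3,4\}$ and then that of $\{2,4\}$. It is reached from $V_{0,1/4}$ by enlarging that of $\{1,3,4\}$ and then that of $\{1,3\}$. The first path leaves the restriction to $\{1,2,3\}$ unchanged, and the second leaves the restriction to $\{1,2,4\}$ unchanged. So all the games involved have at least three essential players. Coalitional monotonicity gives
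$$\psi_1(V_{1/4,1/4})+\psi_2(V_{1/4,1/4})\ge\sqrt{5/12}+5/12>1.$$
This is a contradiction, because $x_1+x_2\le1$ on $B$.

*Part 2.* In $V_{0,0}$, players 3 and 4 are both null. Removing player 4 shows that player 1 receives $1/2$. Removing player 3 instead and applying $(g_1,g_2,\mathrm{id})$ shows that she receives $\sqrt{1/2}$.

*Part 3.* Let $h(t)=\min\{2t,(1+t)/2\}$ and
$$B'=\Big\{x\ge0:\ h(x_1)+\tfrac12\textstyle\sum_{j\ne1}x_j\le1\Big\}.$$
Then $\Delta\subseteq B'$, because $h(t)+(1-t)/2\le1$. In the pure bargaining game on $\Delta$, player 1 receives $1/n$. Since $B'$ is a transform of $\Delta$, she receives $h^{-1}(1/n)=1/(2n)$ in the pure bargaining game on $B'$. ∎

### Corollary 3

The sets $V(S)$ are compact and comprehensive, and $V(\{i\})=\{0\}$. Condition 2 holds because additional members can keep their endowments. Since the endowment is not Pareto optimal, $V(N)\ne\{0\}$.

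To check non-levelness, let $y\in V(N)$ be inefficient. Then some allocation $z$ has $U_i(z_i)\ge y_i$ for all $i$, and $U_j(z_j)>y_j\ge0$ for some $j$. In particular $z_j\ne0$. Dividing a small fraction of $z_j$ among the other traders gives a utility vector that exceeds $y$ in every coordinate. So $V$ is a game.

Some allocation $z$ has $U_i(z_i)\ge\varphi_i(V)$ for all $i$, and efficiency forces equality. Any such allocation is individually rational. It is Pareto optimal, because a Pareto improvement would have its utility vector in $V(N)$. All such allocations give the same utilities.

Two continuous representations of the same preferences on $\mathbb R_+^L$ are related by a strictly increasing map from one interval onto another, and such a map is continuous. By ordinality, the set of ordinal value allocations does not depend on the representation.

A trader with $\omega_i=0$ is null. So $U_i(z_i)=0=U_i(0)$, and strict monotonicity gives $z_i=0$. The last claim is the Shapley extension property. ∎
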